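\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gk}{\kappa}
\newcommand{\To}{T_{\mathcal{O}}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\tPM}{\widetilde{\mathrm{PM}}}
\newcommand{\cj}{\triangleright}

\begin{document}

\title[A short proof of Sibilla's theorem.]{A short proof of Sibilla's theorem on mapping class group actions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sibilla proved that a central extension of the pure mapping class group of the $n$-punctured torus acts, by spherical twists, on the derived category of a cycle of $n$ projective lines. I give a short proof, which is the same for all $n\geq 1$ and all ground fields. The one long defining relation telescopes to a simple central element, and it is enough to evaluate this element on line bundles of multidegree zero.
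\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction.}

Homological mirror symmetry \cite{K} suggests that symplectic mapping classes should reappear as auto-equivalences of the derived category of a mirror variety. Seidel and Thomas \cite{ST} found the counterparts of Dehn twists, namely the twist functors of spherical objects, and proved that they satisfy braid relations. To obtain an action of a whole mapping class group one has to verify its other relations too.

Let $X_n$ be a cycle of $n$ projective lines, and let $\bT_n$ be its mirror, the torus with $n$ punctures. Sibilla \cite[Theorem 3.6]{Si} showed that the shift, together with the twists along $\cO$ and along one smooth point on each component, defines an action on $D^b(Coh(X_n))$ of a central extension $\tPM(\bT_n)$ of the pure mapping class group. The difficulty lies in a single relation, which says that a certain word $z$ of length $12n$ acts as the shift $[2]$.

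In this note I give a simpler proof of that theorem. A short manipulation of the other relations shows that $z$ is central, and that
$$
z=s_1^4\,(h_1\cdots h_n)^{-1},
$$
where $s_1$ is a product of three twists and each $h_k$ is a commutator. If $M$ is a line bundle of multidegree zero, then every $h_k$ fixes $M$, while $s_1^2$ sends $M$ to $M^{-1}[1]$. So $z$ sends $M$ to $M[2]$. Being central, it does the same to all line bundles and all smooth points, and Serre vanishing then identifies it with $[2]$.

For comparison, in \cite{Si} the long word is evaluated on $\cO$ and on one point. The result is carried to the other points by a topological lemma, which rests on the presentation of Labru\`ere and Paris \cite{LP}, the Birman exact sequence and Gervais' star relations. The passage from objects to functors follows the reconstruction argument of Bondal and Orlov \cite{BO}. The case $n=2$ needs a second presentation, and the case $n=1$ is quoted from Burban and Kreu{\ss}ler \cite{BK}. None of these steps occurs in the proof below. I use \cite{LP} only in Proposition \ref{top}, which confirms that the group defined in \cite{Si} by generators and relations is an extension of the mapping class group.

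Section \ref{mapping} contains the group theory, and Section \ref{action} the proof of the main result, Theorem \ref{main}. Several ingredients are borrowed. The reduction of the commutativity relations to a cohomology vanishing is Sibilla's, and the centrality of $z$ was known to him for topological reasons. The computation of $s_1^2$ is the one made for irreducible curves in \cite[Theorem 2.18]{BK}, and Lemma \ref{graph} is a variant of a standard argument with kernels, see \cite[Lemma 2.14]{BK}. The principle that commuting with an ample line bundle makes an equivalence geometric appears, for smooth varieties, in \cite{Fa}. Much more is now known about $D^b(Coh(X_n))$, by considerably longer arguments. Lekili and Polishchuk \cite{LPo} identified it with the wrapped Fukaya category of $\bT_n$, and Opper \cite{O} computed its auto-equivalence group and proved that Sibilla's action is faithful.

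\section{A central element in the mapping class group.}
\label{mapping}

Fix $n\geq 1$. Indices are taken modulo $n$, and $i\prec j\prec k$ means that $i,j,k$ are distinct and in cyclic order. Place the punctures $p_1,\dots,p_n$ of $\bT_n$ in this order on a horizontal circle in $\bR^2/\bZ^2$. Let $\alpha$ be another horizontal circle, and let $\beta_i$ be a vertical circle passing between $p_{i-1}$ and $p_i$. The letters $a$ and $b_i$ below stand for the generators called $T_\alpha$ and $T_{\beta_i}$ in \cite{Si}.

\begin{definition}
\label{Gn}
Let $G_n$ be the group with generators $a,b_1,\dots,b_n$ and the following relations:
\begin{itemize}
\item (Braid relations) $b_ib_j=b_jb_i$ and $ab_ia=b_iab_i$, for all $i,j$;
\item (Commutativity relations) for $i\prec j\prec k$, the generator $b_i$ commutes with
$(ab_jb_{k+1}a)^{-1}\,b_k\,(ab_jb_{k+1}a)$.
\end{itemize}
Put $u_k=b_{k+1}^{-1}b_k$, and
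$$
A_k=b_1a\,u_k\,a^{-1}b_1^{-1}a\,u_k^{-1}a^{-1}u_k,
\qquad
z=(ab_1)^6(A_1\cdots A_{n-1})^{-1}.
$$
\end{definition}

The word $A_k$ is the word $A_{k,n}$ of \cite{Si}. I will write $g\cj x$ for $gxg^{-1}$, with the convention that $gg'\cj x$ means $(gg')\cj x$. Set
$$
s_i=ab_ia=b_iab_i,\qquad a_{ij}=b_ib_j^{-1}\cj a,\qquad
h_k=a_{k,k+1}^{-1}\,a=u_ka^{-1}u_k^{-1}a.
$$
It may help to know that $a_{ij}$ will act as the twist along the line bundle $\cO(x_i-x_j)$.

The braid relations give $a\cj b_i=b_i^{-1}\cj a$ and $a^{-1}\cj b_i=b_i\cj a$, and therefore
\begin{equation}
\label{aij}
a_{ij}=s_i\cj b_j=s_j^{-1}\cj b_i .
\end{equation}
In particular, two of the $a_{ij}$ commute if they have the same first index or the same second index, and $a=a_{ii}$ commutes with all of them. After conjugation by $b_ja$, and using only the braid relations, the commutativity relations become
\begin{equation}
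\label{comm}
a_{ji}\ \text{ commutes with }\ a_{k,k+1}\qquad (i\prec j\prec k).
\end{equation}

\begin{lemma}
\label{h}
The following hold in $G_n$.
\begin{itemize}
\item[(i)] $h_k=s_k\cj u_k=s_{k+1}^{-1}\cj u_k^{-1}$.
\item[(ii)] $h_k\cj a=a$ and $h_k\cj b_{k+1}=b_k$. Hence $h_ks_{k+1}=s_kh_k$.
\item[(iii)] If $1\leq j\leq k\leq n$, then $h_k$ commutes with $a_{j1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) and the equality $h_k\cj a=a$ are immediate from \eqref{aij}. Next,
$$
u_k^{-1}a\cj b_{k+1}=u_k^{-1}b_{k+1}^{-1}\cj a=b_k^{-1}\cj a=a\cj b_k,
$$
and conjugating by $u_ka^{-1}$ gives $h_k\cj b_{k+1}=b_k$. For (iii), it is enough that $a_{j1}$ commutes with $a_{k,k+1}$. This follows from \eqref{aij} if $j=1$ or $j=k$, and is \eqref{comm} otherwise.
\end{proof}

\begin{proposition}
\label{central}
The element $z$ equals $s_1^4(h_1\cdots h_n)^{-1}$, and is central in $G_n$.
\end{proposition}

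\begin{proof}
Put $H=h_1\cdots h_n$ and $w_k=s_1\cj h_k$. By Lemma \ref{h}(ii), $H$ commutes with $a$ and $b_1$. Substituting $a^{-1}b_1^{-1}a=b_1a^{-1}b_1^{-1}$ in $A_k$ gives
$$
A_k=s_1\,u_ka^{-1}u_k^{-1}\,b_1^{-1}a^{-1}\,u_k=w_ku_k .
$$
By (iii), $w_k$ commutes with $b_1,\dots,b_k$, and so with $u_1,\dots,u_{k-1}$. By (i), we have $u_1\cdots u_{n-1}=u_n^{-1}=w_n$. Thus the product telescopes:
$$
A_1\cdots A_{n-1}=(w_1\cdots w_{n-1})(u_1\cdots u_{n-1})=w_1\cdots w_n=s_1\cj H=H .
$$
Since $(ab_1)^6=s_1^4$, this proves the formula. It also shows that $z$ commutes with $a$ and $b_1$.

Now $h_2,\dots,h_n$ commute with $a_{21}$ by (iii). Using \eqref{aij}, (ii) and (i), we get
\begin{align*}
H\cj a_{21}&=h_1s_2\cj b_1=s_1h_1\cj b_1=s_1^2u_1s_1^{-1}\cj b_1\\
&=s_1^2\cj a_{12}=s_1^3\cj b_2=s_1^4\cj a_{21}.
\end{align*}
So $z=H^{-1}s_1^4$ commutes with $a_{21}$, hence with $b_2=s_1\cj a_{21}$, and hence with $h_1$.

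Let $\sigma$ be the automorphism of $G_n$ that fixes $a$ and sends each $b_i$ to $b_{i+1}$. By (ii),
$$
\sigma(z)=s_2^4\,(h_2\cdots h_nh_1)^{-1}=h_1^{-1}\cj z=z .
$$
Therefore $z$ commutes with $b_i=\sigma^{i-1}(b_1)$ for every $i$.
\end{proof}

This is all the group theory that the proof of Theorem \ref{main} requires. It also yields a short derivation of the presentation \cite[Proposition 2.3]{Si} of the pure mapping class group $\PM(\bT_n)$, which gives the theorem its topological meaning.

\begin{proposition}
\label{top}
Sending $a$ and $b_i$ to the Dehn twists along $\alpha$ and $\beta_i$ gives an isomorphism $G_n/\langle z\rangle\cong\PM(\bT_n)$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be obtained from $\bT_n$ by replacing $p_n$ with a boundary circle $\partial$. By \cite[Proposition 3.3]{LP}, $\PM(\Sigma)$ is generated by these Dehn twists, subject to the braid relations and to the commutativity relations with $1\leq i<j<k<n$. The other commutativity relations hold too. Those with $k+1=i$ follow from \eqref{aij}. The rest are obtained from the listed ones by rotating $\bT_n$, since two twists commute exactly when their curves can be made disjoint \cite[Fact 3.9]{FM}. Thus $G_n=\PM(\Sigma)$. As $\PM(\bT_n)=\PM(\Sigma)/\langle T_\partial\rangle$ by \cite[Proposition 3.19]{FM}, it remains to see that $z=T_\partial$.

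Let $\Sigma'$ be the one-holed torus obtained by filling in $p_1,\dots,p_{n-1}$. In $\PM(\Sigma')$ all the $b_i$ become equal, so $z$ becomes $(ab_1)^6$, which is $T_\partial$ by the chain relation \cite[Proposition 4.12]{FM}. Being central, $z$ preserves the isotopy classes of $\alpha$ and of the $\beta_i$ in $\Sigma$ \cite[Fact 3.8]{FM}. It preserves their orientations, because it acts trivially on $H_1(\Sigma')$. By the Alexander method \cite[Section 2.3]{FM}, $z$ has a representative fixing these curves pointwise. Their complement consists of once-punctured discs and a collar of $\partial$, so $z=T_\partial^m$ for some $m$. Passing to $\Sigma'$, where $T_\partial$ has infinite order, shows that $m=1$.
\end{proof}

\section{The action on the derived category of $X_n$.}
\label{action}

Let $\gk$ be any field. The curve $X=X_n$ is obtained from $n$ copies of $\bP^1_\gk$ by gluing the point $\infty$ of each copy to the point $0$ of the next. It is a projective Gorenstein curve with $\omega_X\cong\cO$, and $\chi(N)=\deg N$ for every line bundle $N$. By a smooth point I mean a $\gk$-rational one. Choose a smooth point $x_i$ on the $i$-th component, for each $i$.

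\begin{definition}[{\cite[Definition 3.1]{Si}}]
\label{ext}
The group $\tPM(\bT_n)$ is obtained from $G_n$ by adjoining a central generator $t$ and imposing one more relation:
\begin{itemize}
\item ($\tilde G$-relation) $z=t^2$.
\end{itemize}
\end{definition}

The homomorphism to $\bZ$ given by $a,b_i\mapsto 1$ and $t\mapsto 6$ shows that $t$ has infinite order. So, by Proposition \ref{top}, this group is a central extension of $\PM(\bT_n)$ by $\bZ$.

Line bundles on $X$, and the sheaves $\gk(y)$ of smooth points, are $1$-spherical in the sense of \cite{ST}. I will use the following standard facts about $1$-spherical objects $E$ and $E'$.
\begin{itemize}
\item[(T1)] The twist $T_E$ is an auto-equivalence of $D^b(Coh(X))$, which sends an object $C$ to the cone of the evaluation map $R\mathrm{Hom}(E,C)\otimes E\to C$ \cite[Definition 2.5, Proposition 2.10]{ST}. In particular $T_E(E)\cong E$.
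\item[(T2)] $T_ET_{E'}T_E^{-1}\cong T_{T_E(E')}$ \cite[Lemma 2.11]{ST}.
\item[(T3)] $T_{\gk(y)}\cong-\otimes\cO(y)$ \cite[(3.11)]{ST}; see also \cite[Example 2.12]{BK}.
\end{itemize}

\begin{lemma}
\label{comp}
Let $N$ be a line bundle on $X$.
\begin{itemize}
\item[(i)] If $N$ has degree $1$ on one component and $0$ on the others, then $N\cong\cO(y)$ for a smooth point $y$. For every smooth point $y$,
$$
\To(\cO(y))\cong\gk(y),\qquad \To(\gk(y))\cong\cO(-y)[1].
$$
\item[(ii)] If $\deg N=0$, and the non-zero degrees of $N$ on the components (if there are any) alternate between $1$ and $-1$ around the cycle, then $\To(N)\cong N$.
\end{itemize}
\end{lemma}

\begin{proof}
On a copy of $\bP^1$ where $N$ has degree $0$, a section that vanishes at one point is zero. On a copy where $N$ has degree $1$, a section that vanishes at $0$ and $\infty$ is zero.

In case (i), it follows that a global section vanishing at one node is zero. As $\chi(N)=1$, we get $h^0(N)=1$ and $h^1(N)=0$, and the divisor of a non-zero section is a smooth point. The two formulas now follow from (T1).

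In case (ii), by (T1) it suffices to show that $H^*(N)=0$ when $N\not\cong\cO$. As $\chi(N)=0$, only $H^0$ has to be considered. If all the degrees are zero, a non-zero section would trivialize $N$. Otherwise, a section vanishes on the components of degree $-1$, then along the adjacent chains of components of degree $0$, and then on the components of degree $1$.
\end{proof}

Let $p,q:X\times X\to X$ be the projections. Call a functor \emph{integral} if it is isomorphic to $\Phi_K=Rq_*(K\otimes^Lp^*(-))$, where $K\in D^b(Coh(X\times X))$ has finite Tor-dimension over both factors. Integral functors are closed under composition, by convolution of kernels, and they include shifts and tensor products with line bundles. The twist $\To$ is integral with kernel $\cI_\Delta[1]$, where $\cI_\Delta$ is the ideal of the diagonal (\cite[Lemma 3.2]{ST}, \cite[Example 2.11]{BK}). Its inverse is its adjoint, which by Grothendieck duality is integral with kernel $R\cH om(\cI_\Delta,\cO)$ \cite[Theorem 1.1]{R}. All these kernels are compatible with extension of the field $\gk$.

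\begin{lemma}
\label{graph}
If $\Phi_K(N)\cong N$ for every line bundle $N$, then $K$ is the structure sheaf of the graph of a morphism $f:X\to X$, and $\Phi_K\cong Lf^*$.
\end{lemma}

\begin{proof}
Fix an ample line bundle $\cO(1)$ on $X$, and write $K(m)=K\otimes p^*\cO(m)$. By Serre's theorems, for $m\gg0$ the cohomology sheaves $\cH^j(K(m))$ have no higher direct images under $q$, and are generated by their direct images. So $q_*\cH^j(K(m))\cong\cH^j(\Phi_K(\cO(m)))$. It follows that $K$ is a sheaf, and that $q_*K(m)$ is a line bundle for $m\gg0$.

Let $K_y$ be the restriction of $K$ to the fibre of $q$ over a closed point $y$. For $m\gg0$ the map $q_*K(m)\to q_*K_y(m)$ is onto, again by Serre vanishing. Hence $h^0(K_y(m))$ stays bounded, and $K_y$ has finite support. The subscheme $Z$ defined by the annihilator of $K$ is therefore finite over $X$ via $q$, and $q_*K\cong\Phi_K(\cO)\cong\cO$. The $\cO$-algebra $q_*\cO_Z$ acts faithfully on this sheaf, so it equals $\cO$. Thus $q:Z\to X$ is an isomorphism and $K\cong\cO_Z$. Take $f=p\circ(q|_Z)^{-1}$.
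\end{proof}

\begin{theorem}[Sibilla]
\label{main}
For every $n\geq1$, the assignment
$$
a\mapsto\To,\qquad b_i\mapsto T_{\gk(x_i)},\qquad t\mapsto[1]
$$
defines a weak action of $\tPM(\bT_n)$ on $D^b(Coh(X_n))$, that is, a homomorphism to the group of exact auto-equivalences up to natural isomorphism.
\end{theorem}

\begin{proof}
The shift commutes with all exact functors, so there are three kinds of relations to check.

\emph{Braid relations.} The functors $T_{\gk(x_i)}$ commute by (T3). By Lemma \ref{comp}(i), $\To T_{\gk(x_i)}$ sends $\cO$ to $\gk(x_i)$. By (T2) this gives the relation $ab_i\cj a=b_i$, that is, $ab_ia=b_iab_i$.

\emph{Commutativity relations.} Conjugate \eqref{comm} by $b_ib_j^{-1}$. By (T2) and (T3), the claim becomes that $\To$ commutes with $T_N$, where
$$
N=\cO(x_i-x_j+x_k-x_{k+1}),\qquad i\prec j\prec k.
$$
Lemma \ref{comp}(ii) gives $\To(N)\cong N$, also when $k+1=i$, and the claim follows from (T2).

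\emph{$\tilde G$-relation.} We now have a weak action of $G_n$, and I will denote group elements and their functors by the same letters. Let $M$ be a line bundle of degree zero on every component. By Lemma \ref{comp}(ii), $a$ fixes both $M$ and $u_k^{-1}(M)=M(x_{k+1}-x_k)$. Hence $h_k=u_ka^{-1}u_k^{-1}a$ fixes $M$. By Lemma \ref{comp}(i), $M\cong\cO(y-x_1)$ for a smooth point $y$, and $s_1=b_1ab_1$ acts by
$$
M\ \longmapsto\ \gk(y)\ \longmapsto\ \cO(x_1-y)[1]\cong M^{-1}[1].
$$
The same applies to $M^{-1}$, so $s_1^4(M)\cong M[2]$. By the formula in Proposition \ref{central}, the integral functor $F=z\circ[-2]$ fixes $M$.

Since $z$ is central, $F$ fixes every object in the $G_n$-orbit of such an $M$. These orbits contain all line bundles, by (T3), and therefore also $\gk(y)\cong a(\cO(y))$ for every smooth point $y$. Lemma \ref{graph} gives $F\cong Lf^*$, and $Lf^*\gk(y)\cong\gk(y)$ forces $f(y)=y$. The kernel of $F$, and with it $f$, is compatible with field extension, so the same holds over the algebraic closure of $\gk$. There the smooth points are dense in the reduced curve $X$. Hence $f$ is the identity, and $z$ acts as $[2]$.
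\end{proof}

\begin{remark}
The formula in Proposition \ref{central} can be written as
$$
z\,a^n=s_1^4\;a_{n,1}\,a_{n-1,n}\cdots a_{1,2}.
$$
Here $z=T_\partial$, and $s_1^4$ is the Dehn twist along the boundary of a neighbourhood of $\alpha\cup\beta_1$. In this form it is an instance of the \emph{daisy relation} \cite{EMV}, on the planar surface obtained by cutting $\Sigma$ along $\alpha$. All the curves involved are disjoint from $\alpha$, the mirror of the line bundles of multidegree zero, which explains why $z$ is so easy to evaluate on them.
\end{remark}

\end{document}
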